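\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{times}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\KL}[2]{D_{\rm KL}(#1\,\|\,#2)}
\newcommand{\Cov}{{\rm Cov}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Tmix}{T_{\rm mix}}

\begin{document}

\title{A Short Proof of Rapid Mixing of Glauber Dynamics\\ for the Hard-core Model on $G(n,d/n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider Glauber dynamics for the Hard-core model with fugacity $\lambda<\frac{d^d}{(d-1)^{d+1}}$ on the random graph $G(n,d/n)$. Efthymiou and Feng [ICALP'23] proved that, with high probability, its mixing time is $n^{1+O(1/\log\log n)}$. We give a short and self-contained proof of this theorem.

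The proof follows the relative entropy while the vertices of an independent set are deleted at random, each at a rate equal to its degree plus one. It needs no block factorisation, no estimates for the components of random subgraphs and no weighted matrix norm. The only property of the random graph that it uses is a bound on the number of paths.

The argument gives the smaller bound $n\exp((\log n)^{1-c})$, for a constant $c>0$. Hence the earlier bound, which was conjectured to be tight, is not.
\end{abstract}

\maketitle

\section{Introduction}

Independent sets of the sparse random graph $G(n,d/n)$ are a standard test case for sampling algorithms, both as a random constraint satisfaction problem and as a disordered spin system. The distribution of interest is the \emph{Hard-core model}, which weights an independent set $I$ by $\lambda^{|I|}$. The simplest algorithm for sampling from it is \emph{Glauber dynamics}, which resamples one random vertex at a time. The question is how many steps this chain needs to approach equilibrium.

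For worst-case graphs of constant maximum degree $\Delta$ the answer is known. Let $\lambda_c(z)=z^z/(z-1)^{z+1}$, for $z>1$. For $\lambda<\lambda_c(\Delta-1)$ the mixing time is $O(n\log n)$ \cite{ALO20,CLV20,CLV21}, while for $\lambda>\lambda_c(\Delta-1)$ approximate sampling is hard \cite{Sly10,SS14}.

These results say little about $G(n,d/n)$, whose maximum degree grows with $n$ even though $d$ is fixed. Sinclair, Srivastava, \v{S}tefankovi\v{c} and Yin \cite{SSSY17} showed that correlations on this graph decay for all $\lambda<\lambda_c(d)$. In the same range, Bez\'akov\'a, Galanis, Goldberg and \v{S}tefankovi\v{c} \cite{BGGS22} gave a sampler with running time $n^{1+\theta}$, for any fixed $\theta>0$. Efthymiou and Feng \cite{EF23} then proved that Glauber dynamics itself mixes in $n^{1+O(1/\log\log n)}$ steps, and conjectured that this bound is tight.

The proof in \cite{EF23} has several stages. It establishes spectral independence by means of a degree-weighted matrix norm. It then invokes a theorem of \cite{CFYZ22} to factorise the entropy over random blocks of linear size. It splits each block into connected components and uses a tail bound from \cite{BGGS22} for their sizes. Finally, it bounds the tensorisation constant of a component in two ways, by Cheeger's inequality and by a local-to-global theorem.

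Here we prove the theorem of \cite{EF23} in three steps, each about a page long: a bound on the row sums of a covariance matrix, a concavity argument, and a differential inequality for the entropy. No stage of the earlier proof is used as a black box. We rely only on textbook facts, such as the chain rule for relative entropy and the inequalities of Gibbs, H\"older and Pinsker. The resulting bound is $n\exp((\log n)^{1-c})$, which refutes the conjectured tightness. We do not treat the extension to the Monomer-dimer model in \cite{EF23}.

Several of the ideas come from earlier work. Deleting occupied vertices at random, all at the same rate, is the down step of the field dynamics \cite{CFYZ21}, and its continuous version is the negative-field localisation of Chen and Eldan \cite{CE22}. Recovering Glauber dynamics in the limit of few deletions appears in \cite{CCCYZ25}. The concavity argument adapts the proof of entropic independence in \cite{CFYZ22}, a notion due to \cite{AJKPV22}. The covariance bound combines the recursion of Weitz \cite{Wei06} with the contraction inequality of \cite{SSSY17}, in the spirit of \cite{CLV20,BGGS22,EF23}. Our contribution is to let both the deletion rate and the entropic independence constant \emph{depend on the vertex}, which makes the remaining machinery unnecessary. Recently, Miao and Yin \cite{MY26} derived log-Sobolev inequalities from spectral stability along the field dynamics and marginal bounds. Their general criterion may offer another route from covariance estimates to a bound like ours. We do not use it.

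\section{Results}

Let $G=(V,E)$ be a graph on $n\ge 2$ vertices and let $\Omega$ be the family of its independent sets. The Hard-core model with fugacity $\lambda>0$ is the distribution $\mu$ on $\Omega$ with $\mu(I)\propto\lambda^{|I|}$. One step of Glauber dynamics from $I\in\Omega$ is as follows.
\begin{enumerate}
\item Pick a uniformly random vertex $v$, and remove it from $I$ if it is present.
\item If no neighbour of $v$ is in $I$, add $v$ with probability $\lambda/(1+\lambda)$.
\end{enumerate}
This chain is ergodic with stationary distribution $\mu$. With $P$ its transition matrix, the mixing time is
\[
\Tmix=\max_{I\in\Omega}\min\Big\{t>0 : \|P^t(I,\cdot)-\mu\|_{\rm TV}\le \frac{1}{2e}\Big\}\enspace.
\]

\subsection{Mixing Time for the Hard-core Model}

\begin{theorem}\label{thm:main}
For fixed $d>1$ and $0<\lambda<\lambda_c(d)$ there is a constant $c\in(0,1)$ such that the following holds.

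With probability $1-o(1)$ over $G\sim G(n,d/n)$, Glauber dynamics for the Hard-core model on $G$ with fugacity $\lambda$ satisfies
\[
\Tmix\le n\exp\big((\log n)^{1-c}\big)\le n^{1+\frac{1}{\log\log n}}\enspace.
\]
\end{theorem}

The second bound is the main theorem of \cite{EF23}. The randomness of the graph enters only through the following property.

\begin{definition}[Path-bounded graph]
A graph is \emph{$(L,b)$-path-bounded} if, for every vertex $v$ and every $\ell\ge0$, at most $Lb^\ell$ simple paths with $\ell$ edges start at $v$. In particular, $L\ge1$.
\end{definition}

\begin{lemma}\label{lem:paths}
For fixed $b>d>1$ there is a constant $K_0$ such that $G(n,d/n)$ is $(K_0\log n,b)$-path-bounded with probability $1-o(1)$.
\end{lemma}

This is a version of \cite[Lemma 9]{BGGS22}. We give a short proof in Appendix~\ref{sec:paths}.

\subsubsection*{Notation}
We write $I+v$ and $I-v$ for adding and removing a vertex. The set $N[v]$ consists of $v$ and its neighbours, and $N[S]=\bigcup_{v\in S}N[v]$. A distribution on independent sets is \emph{positive} if it gives each of them positive mass. Relative entropy is $\KL{\nu}{\mu}=\sum_I\nu(I)\log\frac{\nu(I)}{\mu(I)}$. For $y,z>0$ we let
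\[
\phi(y,z)=y\log(y/z)-y+z\enspace.
\]
This function is non-negative, and $\phi(ay,az)=a\,\phi(y,z)$ for $a>0$.

For $U\subseteq V$ and $x\in(0,\infty)^U$, let $\mu_{U,x}$ be the distribution on the independent sets of $G[U]$ with $\mu_{U,x}(I)\propto\prod_{v\in I}x_v$. Let $X_v$ be the indicator of the event $v\in I$, and put
\[
p_v=\E_{\mu_{U,x}}[X_v]\enspace,\qquad \sigma_v=\sum_{u\in N[v]\cap U}x_u\enspace.
\]
The marginal $p_v$ equals $x_v$ times the probability that $I$ misses $N[v]$. Given the state of any other vertices, a vertex $u$ is absent with probability at least $1/(1+x_u)\ge e^{-x_u}$. Hence
\begin{equation}\label{eq:marginals}
x_ve^{-\sigma_v}\le p_v\le x_v\enspace.
\end{equation}

\subsection{Hard-core Model - Entropy Decay for Rapid Mixing}

Consider a continuous-time chain on $\Omega$ with jump rates $\omega(I,J)$. Let $\nu_t,\mu_t$ be its laws at time $t$ from two initial distributions. Whenever both are positive, with $f_t=\nu_t/\mu_t$, we have
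\begin{equation}\label{eq:production}
\frac{d}{dt}\KL{\nu_t}{\mu_t}=\sum_I\big(\dot\nu_t(I)\log f_t(I)-\dot\mu_t(I)f_t(I)\big)=-\sum_{I\ne J}\mu_t(I)\,\omega(I,J)\,\phi\big(f_t(I),f_t(J)\big)\enspace.
\end{equation}
The first equality uses $\sum_I\dot\nu_t(I)=0$. The second uses the forward equation $\sum_I\dot\nu_t(I)g(I)=\sum_{I\ne J}\nu_t(I)\omega(I,J)(g(J)-g(I))$, and the same equation for $\mu_t$.

For a positive distribution $\nu$ on $\Omega$ and $f=\nu/\mu$, define
\[
\cE(\nu)=\sum_{I\in\Omega}\sum_{v\in I}\mu(I)\,\phi\big(f(I),f(I-v)\big)\enspace.
\]
Up to a factor $n(1+\lambda)$, this is what the deletion moves of Glauber dynamics contribute to \eqref{eq:production}. The next lemma is therefore the usual passage from a modified log-Sobolev inequality to a mixing bound. Its proof is in Appendix~\ref{sec:mixing}.

\begin{lemma}\label{lem:mixing}
Let $A\ge1$. If $\KL{\nu}{\mu}\le A\,\cE(\nu)$ for every positive $\nu$, then $\Tmix=O(A\,n\log n)$, where the implied constant depends only on $\lambda$.
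\end{lemma}

Given $b>1$ and $0<\lambda<\lambda_c(b)$, we use the continuity of $\lambda_c$ to fix $\beta>b$ with $\lambda<\lambda_c(\beta)$, and we set
\begin{equation}\label{eq:parameters}
\alpha=\frac{\beta-1}{2}\log\frac{\beta}{\beta-1}\in\Big(0,\frac12\Big)\enspace,\qquad \delta=\log\frac{\lambda_c(\beta)}{\lambda}>0\enspace.
\end{equation}
The constants $K,K_1,K_2$ below depend only on $b$, $\lambda$ and this choice of $\beta$.

\begin{theorem}[Entropy decay]\label{thm:decay}
Let $b>1$ and $0<\lambda<\lambda_c(b)$. There is a constant $K$ such that, on every $(L,b)$-path-bounded graph and for every positive $\nu$,
\[
\KL{\nu}{\mu}\le\exp\big(KL^{1-\alpha/2}\big)\,\cE(\nu)\enspace.
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $b>d$ with $\lambda<\lambda_c(b)$. By Lemma~\ref{lem:paths}, with probability $1-o(1)$ Theorem~\ref{thm:decay} applies with $L=K_0\log n$. Lemma~\ref{lem:mixing} then gives $\Tmix\le n\exp(O((\log n)^{1-\alpha/2}))$. For large $n$, both inequalities of the theorem follow with $c=\alpha/4$.
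\end{proof}

\section{Our Approach \& Contributions}

In Sections 3 to 6, $G$ is a fixed $(L,b)$-path-bounded graph, $0<\lambda<\lambda_c(b)$, and $\beta,\alpha,\delta$ are as in \eqref{eq:parameters}.

\subsection{Thinning and Entropic Independence}

Draw an independent set from $\nu$ or from $\mu$, and delete its vertices at random times. Eventually nothing is left, so all of the relative entropy is lost. The initial rate of loss is at most a multiple of $\cE(\nu)$. To prove Theorem~\ref{thm:decay}, it thus suffices to bound the total loss in terms of the initial rate.

Under $\mu$, given the surviving vertices, the deleted ones form a Hard-core model on an induced subgraph, with smaller fugacities. The current rate of loss depends on the marginals of this model, and the following result controls it.

\begin{theorem}[Entropic independence]\label{thm:EI}
There is a constant $K_2$ such that the following holds for all $U\subseteq V$ and $x\in(0,\lambda]^U$.

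Let $\rho$ be a positive distribution on the independent sets of $G[U]$, with marginals $q_v=\E_\rho[X_v]$. Then
\[
\sum_{v\in U}\frac{\phi(q_v,p_v)}{C_v}\le\KL{\rho}{\mu_{U,x}}\enspace,\qquad\text{where } C_v=1+K_2L^{1-\alpha}\sigma_v^{\alpha}\enspace.
\]
\end{theorem}

The constant $C_v$ is large only if the total fugacity $\sigma_v$ around $v$ is not small. This total grows as the neighbours of $v$ are deleted, and it can grow fast when $v$ has high degree. We therefore delete $v$ at rate $\deg(v)+1$, so that a vertex of high degree is typically gone before $C_v$ has reached its full size. Section~\ref{sec:decay} carries out the calculation.

\subsection{Spectral Independence with Path Counts}

In Section~\ref{sec:EI} we derive Theorem~\ref{thm:EI} from \eqref{eq:marginals} and the following estimate, which we prove in Section~\ref{sec:cov}.

\begin{theorem}[Covariance bound]\label{thm:cov}
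There is a constant $K_1$ such that, for all $U\subseteq V$, $x\in(0,\lambda_c(\beta)]^U$ and $v\in U$, the covariances under $\mu_{U,x}$ satisfy
\[
\sum_{w\in U}|\Cov(X_v,X_w)|\le p_v\big(1+K_1L^{1-\alpha}\sigma_v^\alpha\big)\enspace.
\]
\end{theorem}

The right-hand side varies from row to row. Since Theorem~\ref{thm:EI} has a separate constant for each vertex, we can use the row sums as they are. There is no need to balance them with a weighted norm, as is done in \cite{EF23}.

\section{Entropy Decay from Thinning - Proof of Theorem~\ref{thm:decay}}\label{sec:decay}

Let $r_v=|N[v]|=\deg(v)+1$. There are $\sum_{u\sim v}(\deg(u)-1)$ simple paths with two edges that start at $v$. Path-boundedness therefore gives
\begin{equation}\label{eq:rates}
r_v\le2bL\enspace,\qquad \sum_{u\in N[v]}r_u=1+3\deg(v)+\sum_{u\sim v}(\deg(u)-1)\le M:=5b^2L\enspace.
\end{equation}

Consider the chain on $\Omega$ in which each vertex $v$ of the current set is deleted at rate $r_v$, and no vertex is ever added. Let $\nu_t$ and $\mu_t$ be its laws at time $t$ when started from $\nu$ and $\mu$. Both are positive. Put $f_t=\nu_t/\mu_t$ and
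\[
H(t)=\KL{\nu}{\mu}-\KL{\nu_t}{\mu_t}\enspace.
\]
Then $H(0)=0$. As $t\to\infty$, both laws concentrate on the empty set while $f_t\le\max f_0$, so $H(t)\to\KL{\nu}{\mu}$. By \eqref{eq:production},
\begin{equation}\label{eq:Hprime}
H'(t)=\sum_{S\in\Omega}\ \sum_{v\notin N[S]}r_v\,\mu_t(S+v)\,\phi\big(f_t(S+v),f_t(S)\big)\enspace.
\end{equation}
In particular, $H'(0)\le2bL\,\cE(\nu)$.

\begin{lemma}\label{lem:ode}
For all $t>0$ we have
\[
H'(t)\le\Big(\frac1{e^t-1}+\varepsilon(t)\Big)H(t)\enspace,\qquad\text{where }\ \varepsilon(t)=\frac{K_2\lambda^\alpha L^{1-\alpha}}{t}\,\min\{Mt,1/t\}^\alpha\enspace.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:decay}]
Splitting the integral at $t=M^{-1/2}$, we get
\[
\Gamma:=\int_0^\infty\varepsilon(t)\,dt=\frac2\alpha K_2\lambda^\alpha L^{1-\alpha}M^{\alpha/2}=O\big(L^{1-\alpha/2}\big)\enspace.
\]
The logarithmic derivative of $1-e^{-t}$ is $1/(e^t-1)$. So Lemma~\ref{lem:ode} says that
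\[
\frac{H(t)}{1-e^{-t}}\exp\Big(-\int_0^t\varepsilon(s)\,ds\Big)
\]
is non-increasing on $(0,\infty)$. It tends to $H'(0)$ as $t\to0$, and to $e^{-\Gamma}\KL{\nu}{\mu}$ as $t\to\infty$. Hence $\KL{\nu}{\mu}\le2bL\,e^\Gamma\cE(\nu)$, and the theorem follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:ode}]
Fix $t>0$ and let $s_v=1-e^{-r_vt}$ be the probability that $v$, if initially present, is deleted by time $t$. For the chain started from $\nu$, let $\nu^S$ be the law of the deleted set given that the surviving set is $S$. For an independent set $B\subseteq V\setminus N[S]$,
\begin{equation}\label{eq:posterior}
\nu_t(S)\,\nu^S(B)=\nu(S\cup B)\prod_{u\in S}(1-s_u)\prod_{u\in B}s_u\enspace.
\end{equation}
Define $\mu^S$ in the same way. Then $\mu^S=\mu_{U,x}$, with $U=V\setminus N[S]$ and $x_u=\lambda s_u$. The two chains use the same deletion rule, so the chain rule for relative entropy gives
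\begin{equation}\label{eq:chain}
H(t)=\sum_{S\in\Omega}\nu_t(S)\,\KL{\nu^S}{\mu^S}\enspace.
\end{equation}

Let $q^S_v$ and $p^S_v$ be the marginals of $\nu^S$ and $\mu^S$ at $v\notin N[S]$. Summing \eqref{eq:posterior} over $B\ni v$, and using $s_v/(1-s_v)=e^{r_vt}-1$, we get
\[
q_v^S=(e^{r_vt}-1)\frac{\nu_t(S+v)}{\nu_t(S)}\enspace,\qquad p_v^S=(e^{r_vt}-1)\frac{\mu_t(S+v)}{\mu_t(S)}\enspace.
\]
By the homogeneity of $\phi$, equation \eqref{eq:Hprime} becomes
\[
H'(t)=\sum_{S\in\Omega}\nu_t(S)\sum_{v\notin N[S]}\frac{r_v}{e^{r_vt}-1}\,\phi(q_v^S,p_v^S)\enspace.
\]
We apply Theorem~\ref{thm:EI} to $\nu^S$ and $\mu^S$, for each $S$. In view of \eqref{eq:chain}, it remains to check that the constants $C_v$ of that theorem satisfy
\begin{equation}\label{eq:target}
\frac{r_vC_v}{e^{r_vt}-1}\le\frac1{e^t-1}+\varepsilon(t)\enspace.
\end{equation}

Since $r_v\ge1$, we have $r_v/(e^{r_vt}-1)\le1/(e^t-1)$. Since $s_u\le\min\{r_ut,1\}$, \eqref{eq:rates} gives $\sigma_v\le\lambda\min\{Mt,r_v\}$. Finally, $e^z-1\ge\max\{z,z^2\}\ge z^{1+\alpha}$ for $z>0$. Using the lower bounds $z$ and $z^{1+\alpha}$ at $z=r_vt$, we obtain
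\[
\frac{r_v\sigma_v^\alpha}{e^{r_vt}-1}\le\lambda^\alpha\min\Big\{\frac{(Mt)^\alpha\,r_v}{e^{r_vt}-1},\ \frac{r_v^{1+\alpha}}{e^{r_vt}-1}\Big\}\le\frac{\lambda^\alpha}{t}\min\{Mt,1/t\}^\alpha\enspace.
\]
As $C_v=1+K_2L^{1-\alpha}\sigma_v^\alpha$, these bounds prove \eqref{eq:target}.
\end{proof}

\section{Entropic Independence from Concavity - Proof of Theorem~\ref{thm:EI}}\label{sec:EI}

Set $K_2=\max\{e^\delta K_1,\ (2b\lambda)^{1-\alpha}/\delta\}$, with $K_1$ from Theorem~\ref{thm:cov}. We have $\sigma_v\le2b\lambda L$, and so $\sigma_v\le(2b\lambda L)^{1-\alpha}\sigma_v^\alpha$. Therefore
\begin{equation}\label{eq:Cv}
C_v\ge1+K_1L^{1-\alpha}(e^\delta\sigma_v)^\alpha\qquad\text{and}\qquad\delta(C_v-1)\ge\sigma_v\enspace.
\end{equation}
Write $\pi=\mu_{U,x}$. For $y\in(0,\infty)^U$, define
\[
\Psi(y)=\log\E_\pi\Big[\prod_{v\in U}y_v^{X_v/C_v}\Big]-\sum_{v\in U}\frac{p_v(y_v-1)}{C_v}\enspace.
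\]

\begin{lemma}\label{lem:Psi}
For all $y\in(0,\infty)^U$ we have $\Psi(y)\le0$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:EI}]
Gibbs' variational inequality states that $\KL{\rho}{\pi}\ge\E_\rho[g]-\log\E_\pi[e^g]$ for every function $g$. Take $y_v=q_v/p_v$ and $g=\sum_vX_v\log(y_v)/C_v$. Then Lemma~\ref{lem:Psi} gives
\[
\KL{\rho}{\pi}\ge\sum_{v\in U}\frac{q_v\log(q_v/p_v)-(q_v-p_v)}{C_v}=\sum_{v\in U}\frac{\phi(q_v,p_v)}{C_v}\enspace.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:Psi}]
Let $p^y_v$ and $\Cov^y$ be the marginals and covariances of the Hard-core model on $G[U]$ with fugacities $x_vy_v^{1/C_v}$. Differentiating, we get
\[
\frac{\partial\Psi}{\partial y_v}=\frac{p_v^y-p_vy_v}{C_vy_v}\enspace,\qquad
\frac{\partial^2\Psi}{\partial y_u\partial y_v}=\frac{\Cov^y(X_u,X_v)-\mathbf 1\{u=v\}\,C_vp_v^y}{C_uy_u\cdot C_vy_v}\enspace.
\]

First, let $y$ lie in the box $\mathcal B=\prod_v(0,e^{\delta C_v}]$. The fugacities are then at most $e^\delta x_v\le\lambda_c(\beta)$. By Theorem~\ref{thm:cov} and \eqref{eq:Cv}, we have $\sum_u|\Cov^y(X_u,X_v)|\le C_vp^y_v$ for every $v$. So the symmetric matrix ${\rm diag}(C_vp_v^y)-\Cov^y$ is diagonally dominant with non-negative diagonal, and hence positive semidefinite. Thus $\Psi$ is concave on $\mathcal B$. Both $\Psi$ and its gradient vanish at the point $(1,\dots,1)\in\mathcal B$, so $\Psi\le0$ on $\mathcal B$.

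Next, suppose that $y_v\ge e^{\delta C_v}$ for some $v$, the other coordinates being arbitrary. By \eqref{eq:marginals} and \eqref{eq:Cv},
\[
p_v^y\le x_vy_v^{1/C_v}\le x_vy_v\,e^{-\delta(C_v-1)}\le x_vy_v\,e^{-\sigma_v}\le p_vy_v\enspace.
\]
Hence $\partial\Psi/\partial y_v\le0$, and lowering $y_v$ to $e^{\delta C_v}$ does not decrease $\Psi$. Doing so for one coordinate at a time moves any $y$ into $\mathcal B$, which proves the lemma.
\end{proof}

\section{Covariances via Self-avoiding Walks - Proof of Theorem~\ref{thm:cov}}\label{sec:cov}

Let $m=1/(2\alpha)>1$. The following is the contraction inequality of \cite{SSSY17}, written in terms of probabilities. We prove it at the end of the section.

\begin{lemma}\label{lem:contraction}
If $p,p_1,\dots,p_k\in(0,1)$ satisfy $\frac{p}{1-p}\le\lambda_c(\beta)\prod_{i}(1-p_i)$, then $\sum_{i}(p\,p_i)^m\le\beta^{1-2m}$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:cov}]
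For $W\subseteq U$, let $Z(W)$ be the sum of $\prod_{w\in I}x_w$ over the independent sets $I\subseteq W$. For a pair $z=(W,u)$ with $u\in W$, let $p_z$ be the marginal of $u$ in the model on $G[W]$, and let $R_z=p_z/(1-p_z)$. Thus $1-p_z=Z(W-u)/Z(W)$.

Let $u_1,\dots,u_k$ be the neighbours of $u$ in $W$, in a fixed order. We call the pairs $z_i=(W\setminus\{u,u_1,\dots,u_{i-1}\},\,u_i)$ the \emph{children} of $z$. A telescoping product gives Weitz's recursion,
\begin{equation}\label{eq:recursion}
R_z=x_u\frac{Z(W\setminus N[u])}{Z(W-u)}=x_u\prod_{i=1}^k(1-p_{z_i})=x_u\prod_{i=1}^k\frac{1}{1+R_{z_i}}\enspace.
\end{equation}
Write $\partial_w$ for the derivative with respect to $\log x_w$, and let $J_z=\sum_{w\in U}|\partial_w\log R_z|$. Since $\partial_w\log(1+R_{z_i})=p_{z_i}\partial_w\log R_{z_i}$, the recursion implies
\begin{equation}\label{eq:J}
J_z\le1+\sum_{i=1}^kp_{z_i}J_{z_i}\enspace.
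\end{equation}
For the pair $o=(U,v)$ we have $\Cov(X_v,X_w)=\partial_wp_v=p_v(1-p_v)\,\partial_w\log R_o$. So it suffices to show that $J_o\le1+K_1L^{1-\alpha}\sigma_v^\alpha$.

Taking children repeatedly produces a finite tree with root $o$. Let $T_\ell$ be its set of nodes at depth $\ell$. Distinct nodes of $T_\ell$ trace distinct simple paths with $\ell$ edges from $v$, so $|T_\ell|\le Lb^\ell$. For a node $z\neq o$, let $a(z)$ be the product of $p_{z'}$ over the nodes $z'\ne o$ on the branch from $o$ to $z$, including $z$. Iterating \eqref{eq:J} gives
\[
J_o\le1+\sum_{\ell\ge1}\sum_{z\in T_\ell}a(z)\enspace.
\]

Let $A_\ell=\sum_{z\in T_\ell}a(z)^{2m}p_z^{-m}$. By \eqref{eq:marginals}, $A_1=\sum_{z\in T_1}p_z^m\le\sum_{z\in T_1}p_z\le\sigma_v$. When we pass from $z$ to a child $z_i$, the summand is multiplied by $(p_zp_{z_i})^m$. By \eqref{eq:recursion} and Lemma~\ref{lem:contraction}, it follows that $A_{\ell+1}\le\beta^{1-2m}A_\ell$. Hence
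\[
\sum_{z\in T_\ell}a(z)^{2m}\le A_\ell\le\sigma_v\,\beta^{(1-2m)(\ell-1)}\enspace.
\]
Since $2m\alpha=1$, H\"older's inequality yields
\[
\sum_{z\in T_\ell}a(z)\le|T_\ell|^{1-\alpha}\Big(\sum_{z\in T_\ell}a(z)^{2m}\Big)^{\alpha}\le(Lb)^{1-\alpha}\,\sigma_v^\alpha\,(b/\beta)^{(1-\alpha)(\ell-1)}\enspace.
\]
Summing over $\ell\ge1$ proves the theorem with $K_1=b^{1-\alpha}/\big(1-(b/\beta)^{1-\alpha}\big)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:contraction}]
We may assume $k\ge1$. Let $y_i=-\log(1-p_i)$, $Y=\sum_iy_i$ and $y_*=\log\frac\beta{\beta-1}$. By \eqref{eq:parameters}, $m(\beta-1)y_*=1$.

The logarithmic derivative of $(1-e^{-y})^m/y$ has the sign of $my/(e^y-1)-1$. This expression decreases in $y>0$ and vanishes at $y_*$. So the function is maximal at $y_*$, where $1-e^{-y_*}=1/\beta$. It follows that
\[
\sum_ip_i^m\le\beta^{-m}\,Y/y_*\enspace.
\]

By assumption, $p\le h(Y)$, where $h(y)=(1+e^y/\lambda_c(\beta))^{-1}$. The definition of $\lambda_c$ gives $h(\beta y_*)=1/\beta$. The logarithmic derivative of $y\,h(y)^m$ is $1/y-m(1-h(y))$, which decreases in $y>0$ and vanishes at $\beta y_*$. It follows that
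\[
p^m\,Y\le\beta^{1-m}\,y_*\enspace.
\]
Multiplying the two displayed inequalities proves the lemma.
\end{proof}

\appendix

\section{Bounds on Mixing Time from Entropy Decay}\label{sec:mixing}

The argument is standard. For the comparison of continuous and discrete time, see also \cite[Chapter 20]{LP17}.

\begin{proof}[Proof of Lemma~\ref{lem:mixing}]
Let $\gamma=\min\{1,\lambda\}/(1+\lambda)$, so that $\mu(I)\ge\gamma^n$ and $P(I,I)\ge\gamma$ for every $I\in\Omega$. Let $\nu_t$ be the law of the continuous-time chain $e^{t(P-{\rm Id})}$ from any initial distribution. It is positive for $t>0$. This chain jumps from $I$ to $I-v$ at rate $1/(n(1+\lambda))$. Keeping only these jumps in \eqref{eq:production}, with $\mu_t=\mu$, we get
\[
\frac{d}{dt}\KL{\nu_t}{\mu}\le-\frac{\cE(\nu_t)}{n(1+\lambda)}\le-\frac{\KL{\nu_t}{\mu}}{An(1+\lambda)}\enspace.
\]
Also, $\KL{\nu_0}{\mu}\le n\log(1/\gamma)$. By Pinsker's inequality, there is a positive integer $t=O(An\log n)$ such that $\|\nu_t-\mu\|_{\rm TV}\le1/12$ for every $\nu_0$.

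To pass to discrete time, write $P=\gamma\,{\rm Id}+(1-\gamma)Q$, with $Q$ stochastic. Then $P^j=\E[Q^{B_j}]$, where $B_j\sim{\rm Bin}(j,1-\gamma)$. The law of $B_{j+1}$ is a mixture of those of $B_j$ and $B_j+1$. By unimodality, the total variation distance between the latter two is $\max_i\Pr[B_j=i]$. This is at most $\kappa/\sqrt j$, for a constant $\kappa=\kappa(\lambda)$. Hence $\|P^{j+1}(I,\cdot)-P^j(I,\cdot)\|_{\rm TV}\le\kappa/\sqrt j$ for $j\ge1$.

Let $k=\lceil144\kappa^2t\rceil$ and let $N$ be Poisson with mean $t$. Then
\[
\big\|P^{k+t}(I,\cdot)-\E[P^{k+N}(I,\cdot)]\big\|_{\rm TV}\le\frac{\kappa\,\E|N-t|}{\sqrt k}\le\kappa\sqrt{t/k}\le\frac1{12}\enspace.
\]
The distribution $\E[P^{k+N}(I,\cdot)]$ is $\nu_t$ for $\nu_0=P^k(I,\cdot)$. So $P^{k+t}(I,\cdot)$ is within $1/6<1/(2e)$ of $\mu$, and $\Tmix\le k+t=O(An\log n)$.
\end{proof}

\section{Structural Properties of $G(n,d/n)$}\label{sec:paths}

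\begin{proof}[Proof of Lemma~\ref{lem:paths}]
Fix $a\in(d,b)$, and fix $\tau>0$ such that $d(e^s-1)\le as$ for $0\le s\le\tau$. Let $Z_\ell$ be the number of vertices at distance $\ell$ from a given vertex $v$. Given the breadth-first search from $v$ up to depth $\ell$, the variable $Z_{\ell+1}$ is stochastically dominated by ${\rm Bin}(nZ_\ell,d/n)$. So $\E[e^{sZ_{\ell+1}}]\le\E[e^{asZ_\ell}]$ for $0\le s\le\tau$, and by induction $\E[\exp(\tau a^{-\ell}Z_\ell)]\le e^\tau$. Markov's inequality gives
\[
\Pr\big[Z_\ell>(3/\tau)\,a^\ell\log n\big]\le e^\tau n^{-3}\enspace.
\]
Take a union bound over $v$ and $\ell<n$. With probability $1-o(1)$, every ball of radius $\ell$ has $O(a^\ell\log n)$ vertices, uniformly in $\ell$.

Let $h=\lfloor\sqrt{\log n}\rfloor$. The probability that some set of at most $3h$ vertices spans more edges than it has vertices is at most
\[
\sum_{k\le3h}n^k\,(k^2)^{k+1}(d/n)^{k+1}=n^{-1+o(1)}\enspace.
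\]
Suppose that there is no such set. Then any two vertices are joined by at most two simple paths of length at most $h$. Indeed, the union of three such paths would be a connected graph on at most $3h$ vertices with more than one cycle, and so with more edges than vertices.

Let $N_\ell$ be the maximum over $v$ of the number of simple paths with $\ell$ edges from $v$. The two facts above show that, for some constant $K_0$, with probability $1-o(1)$ we have $N_\ell\le K_0\,a^\ell\log n$ for all $\ell\le h$. For large $n$ this gives $N_h\le b^h$. Cutting a path in two shows that $N_{\ell+\ell'}\le N_\ell N_{\ell'}$. Writing an arbitrary length as $jh+\ell$ with $0\le\ell<h$, we conclude that $N_{jh+\ell}\le K_0\,b^{jh+\ell}\log n$.
\end{proof}

\end{document}
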